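\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Hopf hypersurfaces in complex Grassmannians of rank two:
a short proof of the theorems of Lee and Loo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Lee and Loo on complex Grassmannians of rank two and complex dimension at least six: no real hypersurface is mixed foliate, and the Reeb flow of a Hopf hypersurface preserves its Reeb principal curvature.
One argument gives both.
A counterexample would contain a complex submanifold on which the shape operator is parallel and anticommutes with the complex structure, and the Gauss equation rules this out.
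No classification theorem is used.
\end{abstract}

\section{Introduction}

The complex Grassmannians of rank two, $SU_{m+2}/S(U_2U_m)$ and its noncompact dual $SU_{2,m}/S(U_2U_m)$, carry a K\"ahler structure $J$ and a quaternionic K\"ahler structure $\mathfrak J$.
Their real hypersurfaces are usually studied through the tensor fields induced by these two structures.
However, a tangent vector of a Grassmannian is also a linear map, here an $m\times2$ matrix, and we shall view the unit normal $N$ of a real hypersurface $M$ in this way.

One calls $M$ \emph{Hopf} if its shape operator $A$ satisfies $A\xi=\alpha\xi$, where $\xi=-JN$ is the Reeb vector field; the function $\alpha$ is the \emph{Reeb principal curvature}.
A Hopf hypersurface is \emph{mixed foliate} if the maximal complex subbundle of $TM$ is integrable.
For $m\geq3$, Lee and Loo \cite[Theorems 5.1 and 5.2]{lee-loo} proved that mixed foliate real hypersurfaces do not exist and that
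\[
\xi\alpha=0
\]
on every Hopf hypersurface.
This allowed them to finish the classification of contact hypersurfaces begun in \cite{berndt-lee-suh}.
Our purpose is to reprove these two theorems in full, for both the compact and the noncompact type.
The results of \cite{lee-loo} on $q$-umbilicity are independent of them and are not treated here.

The proof in \cite{lee-loo}, which is the only one known to us, first develops a calculus for the tensor fields induced by $J$ and $\mathfrak J$.
It then determines components of the connection in principal frames and, in each of two cases, evaluates a trace of the Ricci identity for $A$ in two ways.
When $N$ is singular, it also relies on classification theorems, among them those of Berndt and Suh \cite{berndt-suh,berndt-suh2}, and on the principal curvatures of the model spaces.

We replace these steps by one geometric argument.
We show that a certain complex subbundle of $TM$ is integrable, and that on its leaves $A$ is a Codazzi tensor with two constant eigenvalues whose eigenspaces are interchanged by $J$.
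A leaf then has a holomorphic plane of curvature zero, whereas the Gauss equation makes this curvature negative.
Several ingredients come from \cite{lee-loo}: the commutation argument in Lemma~\ref{lem:hopf}, the differentiation of the formula for $d\alpha$, the choice of the subbundle, and the observation that the components of $\nabla A$ along it vanish.
Passing to complex leaves is a familiar device for mixed foliate CR-submanifolds of complex space forms (cf.\ \cite{chen-wu}).
Only textbook facts on symmetric spaces and submanifolds are assumed in our proofs.

Sect.~2 recalls the matrix description of the ambient spaces.
In Sect.~3 we diagonalize the unit normal of a real hypersurface, and in Sect.~4 we derive the basic identities for Hopf hypersurfaces.
The two theorems are stated and proved in Sect.~5.

\section{The complex Grassmannians of rank two in matrix form}

This section fixes notation (see \cite{berndt,berndt-suh2,helgason} for background).
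As in \cite{lee-loo}, $\hat M^m(c)$ stands for $SU_{m+2}/S(U_2U_m)$ with maximal sectional curvature $8c$ if $c>0$, and for $SU_{2,m}/S(U_2U_m)$ with minimal sectional curvature $8c$ if $c<0$.
Its points are the positive definite $2$-planes in $\mathbb C^{m+2}$, for a Hermitian form of signature $(m+2,0)$ or $(2,m)$ respectively.

Let $\mathcal E$ be the tautological bundle of rank two and $\mathcal F$ its orthogonal complement.
Restrict the Hermitian form to these bundles, and multiply it by $1/(2c)$ on $\mathcal F$.
Both bundles then have positive definite metrics, and orthogonal projection gives them metric connections.
We have
\[
T\hat M^m(c)=\mathrm{Hom}(\mathcal E,\mathcal F),\qquad
g(X,Y)=\re\trace(X^*Y),\qquad JX=iX,
\]
and $\mathfrak J$ consists of the maps $X\mapsto X\sigma$ with $\sigma\in\mathfrak{su}(\mathcal E)$.
Products of tangent vectors and their adjoints always mean compositions.
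The connections on $\mathcal E$ and $\mathcal F$ induce the Levi-Civita connection, so such products are differentiated by the Leibniz rule.
We write $\hat\nabla$ for all these connections.

In the Cartan decomposition, $X$ corresponds to
$\left(\begin{smallmatrix}0&-2cX^*\\ X&0\end{smallmatrix}\right)$.
The formula $\hat R(X,Y)Z=-[[X,Y],Z]$ for the curvature of a symmetric space thus reads
\begin{align}\label{eqn:R}
\hat R(X,Y)Z=2c\{(XY^*-YX^*)Z+Z(Y^*X-X^*Y)\}.
\end{align}
In particular $g(\hat R(X,JX)JX,X)=8c\trace((X^*X)^2)$, so every holomorphic sectional curvature has the sign of $c$.

\section{Real hypersurfaces in $\hat M^m(c)$}

Let $M$ be a smooth connected real hypersurface in $\hat M^m(c)$ with unit normal field $N$ and Levi-Civita connection $\nabla$.
Put $\xi=-iN$, $\eta=g(\xi,\cdot)$ and $\mathcal C=\ker\eta$, and let $\phi X$ be the tangential part of $iX$.
Let $\mathfrak D$ be the orthogonal complement of $\mathfrak D^\perp=\mathfrak JN$ in $TM$.
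We write $\xi^\perp$ for the $\mathfrak D^\perp$-component of $\xi$, and $\eta^\perp=g(\xi^\perp,\cdot)$.
From $\hat\nabla_XN=-AX$ we get
\begin{align}\label{eqn:deta}
\nabla_X\xi=\phi AX,\qquad d\eta(X,Y)=g((\phi A+A\phi)X,Y)
\end{align}
and the Codazzi equation
\begin{align}\label{eqn:codazzi}
\hat\nabla_X(AY)-\hat\nabla_Y(AX)-A[X,Y]=-\hat R(X,Y)N,
\end{align}
whose left side equals $(\nabla_XA)Y-(\nabla_YA)X$.

At each point, the singular value decomposition gives unitary bases $e_1,e_2$ of $\mathcal E$ and $f_1,\dots,f_m$ of $\mathcal F$ such that, in terms of the matrix units $E_{jk}=f_je_k^*$,
\[
N=aE_{11}+bE_{22},\qquad a\geq b\geq0,\qquad a^2+b^2=1.
\]
The functions $a$ and $b$ are continuous.
The eigenvectors $e_1,e_2$ of $N^*N$ can locally be chosen smoothly where $a>b$, and also on any open set where $a=b$.
The vector
\[
G=bE_{11}-aE_{22}
\]
and the $E_{jk}$ with $j\neq k$ form a unitary basis of $\mathcal C$.

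Define two $g$-symmetric operators on the ambient tangent spaces along $M$, and a $1$-form on $M$, by
\[
DZ=NN^*Z+ZN^*N,\qquad TZ=DZ+NZ^*N,\qquad \beta(X)=g(DN,X).
\]
For $X\in\mathcal C$, let $BX$ be the $\mathcal C$-component of $DX$.
Then $B$ is symmetric and complex linear.

\begin{lemma}\label{lem:basic}
With $r=a^2-b^2$, we have
\begin{enumerate}
\item[(a)] $BG=4a^2b^2G$, \ $BE_{12}=E_{12}$, \ $BE_{21}=E_{21}$, and\\
$BE_{j1}=a^2E_{j1}$, \ $BE_{j2}=b^2E_{j2}$ for $j\geq3$,
\item[(b)] $\|\xi^\perp\|=r$, \ $\phi\xi^\perp=2abrG$, \ $\beta=-\eta^\perp\phi$, \ $2T\xi=\xi+\xi^\perp$,
\item[(c)] $d\beta(X,Y)=2g(TX,AY)-2g(AX,TY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $DE_{jk}=(n_j^2+n_k^2)E_{jk}$, where $n_1=a$, $n_2=b$ and $n_j=0$ for $j\geq3$.

\medskip
(b) The space $\mathfrak JN$ is spanned by the unit vector $i(aE_{11}-bE_{22})$ and two vectors in $\mathbb CE_{12}\oplus\mathbb CE_{21}$.
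Projecting $\xi=-iN$ onto it, we find
\[
i\xi^\perp=r(aE_{11}-bE_{22})=r^2N+2abrG.
\]
This gives the first two formulas.
The others follow from $DN=2NN^*N=N+i\xi^\perp$ and $T\xi=-iNN^*N$.

\medskip
(c) By the Leibniz rule, $\hat\nabla_X(DN)=2\hat\nabla_X(NN^*N)=-2TAX$.
Take the inner product with $Y$ and skew-symmetrize.
\end{proof}

\section{Hopf hypersurfaces in $\hat M^m(c)$}

Now let $A\xi=\alpha\xi$, so that $A\mathcal C\subset\mathcal C$.
Parts (a) and (b) of the next lemma are the known identities of \cite{berndt-suh,berndt-suh2} in our notation, and the argument for (c) is from \cite[Sect.~4]{lee-loo}.

\begin{lemma}\label{lem:hopf}
A Hopf hypersurface in $\hat M^m(c)$ satisfies
\begin{enumerate}
\item[(a)] $d\alpha=(\xi\alpha)\eta+4c\beta$,
\item[(b)] $2A\phi A-\alpha(\phi A+A\phi)=4c\phi B$ on $\mathcal C$,
\item[(c)] $AB=BA$ on $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
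We have $(\nabla_XA)\xi=(X\alpha)\xi+\alpha\phi AX-A\phi AX$ and, by \eqref{eqn:R},
\[
g(\hat R(X,Y)N,\xi)=g(\hat R(N,\xi)X,Y)=4c\,g(iDX,Y).
\]
So the $\xi$-component of the Codazzi equation is
\[
g(2A\phi AX-\alpha(\phi A+A\phi)X,Y)=(X\alpha)\eta(Y)-(Y\alpha)\eta(X)+4c\,g(iDX,Y).
\]
Taking $X=\xi$ gives (a), and taking $X,Y\in\mathcal C$ gives (b).
In terms of the symmetric operator $A'=-\phi A\phi$ on $\mathcal C$, (b) reads
$4cB=2A'A-\alpha(A+A')$.
Hence $A'A$ is symmetric.
Thus $A$ commutes with $A'$, and therefore with $B$.
\end{proof}

\section{Mixed foliate real hypersurfaces and the Reeb principal curvature}

A real hypersurface is mixed foliate exactly when it is Hopf and $d\eta$ vanishes on $\mathcal C$.
By \eqref{eqn:deta}, this amounts to $\phi A+A\phi=0$.

\begin{theorem}[\cite{lee-loo}]\label{thm:mixed}
No real hypersurface in $\hat M^m(c)$, $m\geq3$, is mixed foliate.
\end{theorem}

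\begin{remark}
For non-flat complex space forms, the corresponding result is due to Ki and Suh \cite{ki-suh}; see also \cite{chen-wu}.
\end{remark}

We need three lemmas.
The first rests on the classical fact that a Codazzi tensor with two constant eigenvalues is parallel.

\begin{lemma}\label{lem:leaf}
Let $L$ be a complex submanifold of positive dimension in a K\"ahler manifold of negative holomorphic sectional curvature, and let $\lambda>0$ be a constant.
Then no symmetric $(1,1)$-tensor field $S$ on $L$ satisfies
\[
S^2=\lambda^2\mathbb I,\qquad SJ=-JS,\qquad (\nabla^L_XS)Y=(\nabla^L_YS)X.
\]
\end{lemma}

\begin{proof}
For such an $S$, the tensor $t(X,Y,Z)=g((\nabla^L_XS)Y,Z)$ is totally symmetric.
Differentiating $S^2=\lambda^2\mathbb I$ gives $t(X,SY,Z)+t(X,Y,SZ)=0$, so $t$ vanishes whenever two of its arguments lie in the same eigenspace of $S$.
Among any three eigenvectors, two do.
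Hence $S$ is parallel, and the curvature operators of $L$ preserve its eigenspaces.

If $X$ is a unit vector in one eigenspace, then $JX$ lies in the other.
By the Gauss equation for the complex submanifold $L$, with second fundamental form $h$,
\[
0=g(R^L(X,JX)JX,X)=g(\hat R(X,JX)JX,X)-2\|h(X,X)\|^2<0,
\]
which is absurd.
\end{proof}

At points of $M$ where $a>b$, we define
\[
\mathcal U=\{X\in\mathrm{Hom}(\mathcal E,\mathcal F): Xe_2=0,\ N^*X=0\}\subset\mathcal C,
\qquad
\mathcal V=\{X\in\mathcal U: AX\in\mathcal U\}.
\]
Thus $\mathcal U$ is the complex span of the $E_{j1}$, with $j\geq3$ if $b>0$ and with $j\geq2$ if $b=0$.
It is the space $\mathcal H(-1)$ of \cite{lee-loo}.
Note that $BX=TX=a^2X$ for $X\in\mathcal U$.

\begin{lemma}\label{lem:V}
Let $M$ be a Hopf hypersurface in $\hat M^m(c)$ with $a>b$.
Suppose that $\mathcal V$ is a nonzero subbundle invariant under $A$ and $\phi$.
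Then $d\eta$ does not vanish identically on $\mathcal V$.
\end{lemma}

\begin{proof}
Suppose it does.
Then $A\phi=-\phi A$ on $\mathcal V$ by \eqref{eqn:deta}, and Lemma~\ref{lem:hopf}(b) gives
\begin{align}\label{eqn:square}
A^2=-2ca^2\mathbb I\quad\text{on }\mathcal V.
\end{align}
In particular $c<0$.

We claim that $\mathcal V$ is integrable.
Let $X,Y$ be sections of $\mathcal V$.
Since $AX\in\mathcal U$,
\[
\hat\nabla_X(N^*N)=-(AX)^*N-N^*(AX)=0.
\]
The eigenvalues $a^2,b^2$ of $N^*N$ are distinct, so $Xa=0$ and $\hat\nabla_Xe_2\in\mathbb Ce_2$.
Differentiating $Ye_2=0$ and $N^*Y=0$, we now get
\[
(\hat\nabla_XY)e_2=0,\qquad N^*\hat\nabla_XY=(AX)^*Y\in\mathbb Ce_1e_1^*.
\]
As $N^*E_{11}=ae_1e_1^*$, this says that $\hat\nabla_XY\in\mathcal U\oplus\mathbb CE_{11}$.
Moreover, by \eqref{eqn:R},
\begin{align}\label{eqn:RN}
\hat R(X,Y)N=2cN(Y^*X-X^*Y)\in\mathbb CE_{11}.
\end{align}
Since $AX$ and $AY$ are also sections of $\mathcal V$, both
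\[
[X,Y]=\hat\nabla_XY-\hat\nabla_YX
\quad\text{and}\quad
A[X,Y]=\hat\nabla_X(AY)-\hat\nabla_Y(AX)+\hat R(X,Y)N
\]
lie in $\mathcal U\oplus\mathbb CE_{11}$.
Both lie in $\mathcal C$ as well, because $\eta([X,Y])=-d\eta(X,Y)=0$ and $A\mathcal C\subset\mathcal C$.
But $E_{11}\notin\mathcal C$, so both lie in $\mathcal U$.
Hence $[X,Y]\in\mathcal V$, as claimed.

A leaf $L$ of $\mathcal V$ is a complex submanifold of $\hat M^m(c)$ on which $a$ is constant.
Let $S=A_{|TL}$.
By \eqref{eqn:RN}, the $\mathcal V$-component of \eqref{eqn:codazzi} is $(\nabla^L_XS)Y=(\nabla^L_YS)X$.
Together with $SJ=-JS$, \eqref{eqn:square} and $c<0$, this contradicts Lemma~\ref{lem:leaf}.
\end{proof}

The next lemma yields both theorems.

\begin{lemma}\label{lem:key}
No Hopf hypersurface in $\hat M^m(c)$, $m\geq3$, admits a function $\rho$ with
\begin{align}\label{eqn:key}
d\eta(X,Y)=\rho\,d\beta(X,Y),\qquad X,Y\in\mathcal C.
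\end{align}
\end{lemma}

\begin{proof}
Suppose that \eqref{eqn:key} holds on $M$.
The continuous function $b$ either takes a value outside $\{0,1/2,1/\sqrt2\}$ or is constant.
After replacing $M$ by an open subset, we are therefore in one of three cases.

\medskip
\emph{Case 1: $0<b<a$ and $b\neq1/2$ everywhere.}
Then $a^2$ differs from $4a^2b^2$, $1$ and $b^2$.
By Lemma~\ref{lem:basic}(a), $\mathcal U$ is the whole $a^2$-eigenspace of $B$, so it is invariant under $A$ by Lemma~\ref{lem:hopf}(c).
Thus $\mathcal V=\mathcal U$, a complex subbundle of rank $m-2\geq1$.
Since $T=a^2\mathbb I$ on $\mathcal V$, Lemma~\ref{lem:basic}(c) shows that $d\beta$ vanishes on $\mathcal V$.
By \eqref{eqn:key} so does $d\eta$, contrary to Lemma~\ref{lem:V}.

\medskip
\emph{Case 2: $b=0$ everywhere.}
Then $DN=2N$, so $\beta=0$ and $d\eta$ vanishes on $\mathcal C$.
Hence $A$ is conjugate linear on $\mathcal C$, and $A^2=-2cB$ there by Lemma~\ref{lem:hopf}(b).
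The $1$-eigenspace of $B$ is $\mathcal U\oplus\mathbb CE_{12}$, and $A$ preserves it.
So $\mathcal V$ is the kernel of a conjugate linear map $\mathcal U\to\mathbb CE_{12}$, and is a complex subspace of dimension at least $m-2\geq1$.
It is invariant under $A$, because $A^2=-2c\mathbb I$ on $\mathcal U$.
On the open set where its dimension is least, $\mathcal V$ is a subbundle, again contrary to Lemma~\ref{lem:V}.

\medskip
\emph{Case 3: $b$ is a positive constant.}
Differentiate the constant $\|Ne_k\|^2=n_k^2$, where $n_1=a$ and $n_2=b$.
Since $e_k$ is a unit eigenvector of $N^*N$, the term containing $\hat\nabla_Xe_k$ vanishes, and we are left with
\[
n_k\,g(AX,E_{kk})=0,\qquad X\in TM,\quad k\in\{1,2\}.
\]
Hence $AG=0$.
Lemma~\ref{lem:hopf}(b) now gives $-\alpha A\phi G=16ca^2b^2\phi G\neq0$, so $A\phi G=\mu\phi G$ with $\mu\neq0$.
Thus $d\eta(G,\phi G)=\mu\neq0$.
On the other hand,
\[
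d\beta(G,\phi G)=2\mu\,g(TG,iG)=0,
\]
because the matrices of $G$ and $TG$ are real.
This contradicts \eqref{eqn:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
A mixed foliate real hypersurface would be Hopf and satisfy \eqref{eqn:key} with $\rho=0$.
\end{proof}

We turn to arbitrary Hopf hypersurfaces.

\begin{theorem}[\cite{lee-loo}]\label{thm:reeb}
Every connected Hopf hypersurface $M$ in $\hat M^m(c)$, $m\geq3$, has the following properties:
\begin{enumerate}
\item[(a)] $\xi\alpha=0$ and $d\alpha=-4c\eta^\perp\phi$,
\item[(b)] $\alpha$ is constant exactly when $\xi\in\mathfrak D$ everywhere or $\xi\in\mathfrak D^\perp$ everywhere,
\item[(c)] $A\xi^\perp=\alpha\xi^\perp$ and $A\phi^2\xi^\perp=\alpha\phi^2\xi^\perp$,
\item[(d)] $\alpha A\phi\xi^\perp=(\alpha^2+4c-4c\|\xi^\perp\|^2)\phi\xi^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The exterior derivative of Lemma~\ref{lem:hopf}(a), restricted to $\mathcal C$, is
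\[
(\xi\alpha)\,d\eta+4c\,d\beta=0.
\]
So \eqref{eqn:key} holds on the open set where $\xi\alpha\neq0$, and this set is empty by Lemma~\ref{lem:key}.
Hence $d\alpha=4c\beta=-4c\eta^\perp\phi$.

\medskip
(b) By (a), $\alpha$ is constant exactly when $\|\phi\xi^\perp\|^2=r^2(1-r^2)$ vanishes identically.
As $r=\|\xi^\perp\|$ is continuous, this means that $r\equiv0$ or $r\equiv1$.

\medskip
(c) By (a), $\beta$ is closed.
Lemma~\ref{lem:basic}(b) and (c) give
\[
0=d\beta(\xi,Y)=g(2T\xi,AY-\alpha Y)=g(A\xi^\perp-\alpha\xi^\perp,Y),\qquad Y\in TM.
\]
The second formula follows from $\phi^2\xi^\perp=r^2\xi-\xi^\perp$.

\medskip
(d) The vector $X=\phi^2\xi^\perp$ lies in $\mathbb CG$, so $BX=4a^2b^2X=(1-r^2)X$.
Since $AX=\alpha X$, Lemma~\ref{lem:hopf}(b) gives $\alpha A\phi X=(\alpha^2+4c-4cr^2)\phi X$.
Finally, $\phi X=-\phi\xi^\perp$.
\end{proof}

\begin{remark}
The hypothesis $m\geq3$ was used only to ensure that $\mathcal V\neq0$.
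For $c<0$ it cannot be dropped from Theorem~\ref{thm:mixed}.
Indeed, Berndt \cite[Theorem 1.1]{berndt2} constructed mixed foliate real hypersurfaces in the complex hyperbolic quadrics $SO^o_{2,n}/(SO_2\times SO_n)$, $n\geq3$, and for $n=4$ this space is $SU_{2,2}/S(U_2U_2)$.
\end{remark}

\end{document}
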